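\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\g{{\gamma}}
\def\l{{\lambda}}
\def\bg{{\boldsymbol{\gamma}}}
\def\one{{\mathbf 1}}
\def\zero{{\mathbf 0}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\ve{{\varepsilon}}
\def\CE{{\mathcal E}}
\def\CN{{\mathcal N}}
\def\CP{{\mathcal P}}
\def\CU{{\mathcal U}}
\def\CV{{\mathcal V}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title{A Short Proof of Sobolev Orthogonality on a Simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akta\c{s} and Xu determined the polynomial eigenfunctions of the Jacobi operator
on the simplex when some or all of its parameters equal $-1$, and proved that they
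are orthogonal for an explicit Sobolev inner product. We give a short,
self-contained proof of both results, for every dimension and every number of
singular parameters. In homogeneous coordinates the eigenvalue equation becomes
$\sum_i (y_i\partial_i^2+(\g_i+1)\partial_i)u=0$. The eigenspaces are then
decomposed by sorting monomials, and all the integrals in the inner product are
treated at once by a commutation relation.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a simple proof of the theorems of Akta\c{s} and Xu \cite{AX} on
the Jacobi polynomials of a simplex with singular parameters. For $x\in\RR^d$ write
$|x|=x_1+\cdots+x_d$ and $x_{d+1}=1-|x|$. The simplex and its Jacobi weight are
$$
 T^d=\{x\in\RR^d: x_1,\ldots,x_{d+1}\ge0\},\qquad
 W_a(x)=x_1^{a_1}\cdots x_{d+1}^{a_{d+1}},\quad a\in\RR^{d+1}.
$$
Let $\Pi_n^d$ be the space of polynomials in $x$ of degree at most $n$. If all
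$a_i>-1$, let $\CV_n^d(W_a)$ be the orthogonal complement of $\Pi_{n-1}^d$ in
$\Pi_n^d$ for the weight $W_a$. Its elements are eigenfunctions, with eigenvalue
$-n(n+|a|+d)$, of
\begin{equation}\label{eq:L}
 L_a=\sum_{i,j=1}^d(\delta_{ij}x_i-x_ix_j)\partial_i\partial_j
     +\sum_{i=1}^d\bigl(a_i+1-(|a|+d+1)x_i\bigr)\partial_i,
\end{equation}
where $|a|=a_1+\cdots+a_{d+1}$; see \cite{DX}.

When some $a_i$ equal $-1$ the weight is not integrable, but $L_a$ still acts on
polynomials. Two things are proved about this case in \cite{AX}. The eigenspaces
have full dimension and are direct sums of explicit pieces attached to faces of
$T^d$, and they are the spaces of orthogonal polynomials for an explicit inner
product involving derivatives. The first proof there rests on identities for
Rodrigues polynomials with negative parameters, which are inverted by a nested
induction. The second tests each type of piece against each type of term in the
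inner product. We know of no other proof of the orthogonality for general $d$.

We work instead with the differential equation. In homogeneous coordinates
$y_1,\ldots,y_{d+1}$ it reads $D_au=0$, where
\begin{equation}\label{eq:D}
 D_a=\sum_{i=1}^{d+1}\bigl(y_i\partial_i^2+(a_i+1)\partial_i\bigr).
\end{equation}
If $a_i=-1$, this operator does not mix the monomials that contain $y_i$ with those
that do not. That gives the decomposition. Next, differentiating a solution raises
its parameters, and a variable whose parameter is still $-1$ may be set to zero.
Each integral in the Sobolev inner product turns out to be the classical inner
product for the equation so obtained. That gives the orthogonality, with no need to
test the pieces one at a time.

The ingredients have a history. The substitution $y_i=t_i^2$ turns $D_au=0$ into the
equation of $h$-harmonics that are even in each variable, whose link with the
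simplex is due to Xu; see \cite{DX}. The kernel of $D_a$ also occurs in \cite{DIV}.
The rules (b) and (c) of Lemma \ref{lem:rules} are homogeneous forms of identities
of Shimakura and of Sato from population genetics. Epstein and Wilkening \cite{EW}
describe these identities and use them to construct, face by face, all polynomial
eigenfunctions when every $a_i=-1$. Theirs is the closest precedent for our proof of
the decomposition; see also \cite{HTJ}. The shift of parameters under
differentiation is recorded for the monic basis in \cite[Lemma 2.6]{AX}. There,
following \cite{BDFP}, it serves to suggest the inner product through a limit, but
not to prove the theorem. It is also central to Xu's later work on the triangle
\cite{X}, and Figueroa \cite{F} uses commutation relations of the same kind on the
ball. For Sobolev orthogonality in general we refer to the survey \cite{MX}. Our
contribution is to combine these rules into a proof of the theorems of \cite{AX}.
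Everything needed is proved below.

Section 2 sets up the notation and the classical polynomials on the faces. Section 3
explains the argument on the triangle and then states the theorems in general. The
lemmas and the proofs occupy Section 4.

\section{Orthogonal polynomials on the simplex}

\subsection{Homogeneous coordinates}
Put $\ZZ_m=\{1,\ldots,m\}$ and let $\ve_1,\ldots,\ve_{d+1}$ be the standard basis of
$\RR^{d+1}$. The variables $y_1,\ldots,y_{d+1}$ are independent. For
$F\subset\ZZ_{d+1}$ let $|F|$ be its cardinality and write
$$
 y_F=\prod_{i\in F}y_i,\qquad y_F^a=\prod_{i\in F}y_i^{a_i},
$$
and likewise $x_F$ and $x_F^a$. Let $\CP_n(F)$ be the space of homogeneous
polynomials of degree $n$ in the variables $y_i$, $i\in F$, and let
$\CP_n=\CP_n(\ZZ_{d+1})$. All spaces of negative degree are $\{0\}$. The map
$$
 u\longmapsto\bar u,\qquad \bar u(x)=u(x_1,\ldots,x_d,1-|x|),
$$
is an isomorphism of $\CP_n$ onto $\Pi_n^d$. Its inverse sends $x^\alpha$ to
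$y^\alpha(y_1+\cdots+y_{d+1})^{n-|\alpha|}$ for $\alpha\in\NN_0^d$. By the chain
rule,
\begin{equation}\label{eq:chain}
 \partial_i\bar u=\overline{(\partial_i-\partial_{d+1})u},\qquad 1\le i\le d.
\end{equation}

\subsection{Rodrigues polynomials on the faces}
The vertices of $T^d$ are $e_0=0$ and the unit vectors $e_1,\ldots,e_d$. A nonempty
set $F\subset\ZZ_{d+1}$ determines the face
$$
 T(F)=\{x\in T^d: x_i=0\text{ for all }i\notin F\}.
$$
Choose $p\in F$. The $x_i$ with $i\in F\setminus\{p\}$ are coordinates on $T(F)$, and
$\int_{T(F)}$ denotes the Lebesgue integral in these coordinates. It does not depend
on $p$. If $|F|=1$, it is evaluation at a vertex.

\begin{defn}\label{defn:H}
For $\nu=(\nu_i)_{i\in F\setminus\{p\}}$ with $\nu_i\in\NN_0$ and $|\nu|=n$, let
\begin{equation}\label{eq:Rod}
 P_\nu(y)=y_F^{-a}\prod_{i\in F\setminus\{p\}}(\partial_i-\partial_p)^{\nu_i}
          \bigl[y_F^a\,y^\nu y_p^n\bigr],
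\end{equation}
and let $H_n(F,a)=\operatorname{span}\{\bar P_\nu:|\nu|=n\}$. For $|F|\le1$ it is
understood that $H_0(F,a)=\RR$ and $H_n(F,a)=\{0\}$ for $n\ne0$.
\end{defn}

In \eqref{eq:Rod} the variable $y_i$ is differentiated at most $\nu_i$ times and
$y_p$ at most $n$ times, so $P_\nu\in\CP_n(F)$. Only the $a_i$ with $i\in F$ play a
role. The space $H_n(F,a)$ is the space $H^d_{n,F^c}(W_a)$ of
\cite[Definition 2.9]{AX}, where $F^c=\ZZ_{d+1}\setminus F$ and $p=d+1$ is chosen
whenever $d+1\in F$. When $a_i>-1$ on $F$, Lemma \ref{lem:classical} will show that
the choice of $p$ is immaterial and that $H_n(\ZZ_{d+1},a)=\CV_n^d(W_a)$.

\section{Main results}

\subsection{Sobolev orthogonal polynomials on the triangle}
One example shows the whole mechanism. Let $d=2$ and take the parameters
$(\alpha,-1,-1)$ with $\alpha>-1$. For $n\ge1$ the eigenspace of degree $n$ is
$$
 x_2x_3\CV_{n-2}^2(W_a)\oplus x_2H_{n-1}(\{1,2\},a)\oplus x_3H_{n-1}(\{1,3\},a),
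 \qquad a=(\alpha,1,1).
$$
In homogeneous coordinates the three pieces collect the monomials that contain both
$y_2$ and $y_3$, only $y_2$, or only $y_3$. The inner product is
$$
 \int_{T^2}\partial_2f\,\partial_2g\;x_1^\alpha\,dx
 +\l_1\int_0^1\partial_1f(t,0)\,\partial_1g(t,0)\,t^{\alpha+1}dt
 +\l f(1,0)g(1,0).
$$
If $f$ is an eigenfunction, then $\partial_2f$, $\partial_1f$ and $f$ satisfy the
equations with parameters
$$
 (\alpha,0,0),\qquad(\alpha+1,-1,0),\qquad(\alpha,-1,-1).
$$
In each triple, set $x_i=0$ wherever the entry is $-1$ and use the other entries as
exponents. The results are exactly the domains and the weights of the three terms.
Each term therefore vanishes, by classical orthogonality, when $\deg g<\deg f$.

\subsection{Sobolev orthogonal polynomials on the simplex}
Fix $1\le k\le d+1$ and split the indices into regular and singular ones:
$$
 R=\{1,\ldots,d+1-k\},\qquad S=\{d+2-k,\ldots,d+1\},\qquad M=S\setminus\{d+1\}.
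$$
Let $\g=(\g_i)_{i\in R}$ with all $\g_i>-1$, let $\one_k=(1,\ldots,1)\in\RR^k$, and
put
$$
 \bg=(\g,-\one_k),\qquad\bg^+=(\g,\one_k),\qquad x^\g=\prod_{i\in R}x_i^{\g_i}.
$$
Consider the space of solutions
$$
 \CE_n=\{f\in\Pi_n^d: L_\bg f=-n(n+|\g|+d-k)f\}.
$$
We set $\CU_n=\CE_n$, with one exception: if $k=d+1$ and $n=1$, then
$$
 \CU_1=\operatorname{span}\{x_1+c_1,\ldots,x_d+c_d\},
$$
where the constants $c_j$ are arbitrary for now.

\begin{thm}\label{thm:A}
For every $n\ge0$,
\begin{equation}\label{eq:decomp}
 \CE_n=\bigoplus_{J\subset S}x_J\,H_{n-|J|}(R\cup J,\bg^+).
\end{equation}
Moreover, $\CU_n\subset\CE_n$ and $\Pi_n^d=\Pi_{n-1}^d\oplus\CU_n$. Thus $\CU_n$ is a
space of solutions of degree $n$, and $\dim\CU_n=\binom{n+d-1}{n}$.
\end{thm}

This contains the three cases of \cite[Theorem 3.5]{AX}, where $\CU_n$ is written
$\CU_n^d(W_{\g,-\one_k})$. The term $J=S$ is
$x_{d+2-k}\cdots x_{d+1}\CV_{n-k}^d(W_{\g,\one_k})$, and the term $J=\emptyset$ is
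called $H_n^d(W_{\g,\zero_k})$ there. The terms with $|J|=j$ are indexed there by the
rearrangements of $(\zero_{k-j},\one_j)$. If $k=d+1$ and $n\ge2$, the terms with
$|J|\le1$ are zero.

For $I\subset\ZZ_d$ write $\partial_I=\prod_{i\in I}\partial_i$.

\begin{defn}\label{defn:ip}
For nonnegative numbers $\l_I,\l_i,\l,\l_{j,0}$, let
\begin{align}\label{eq:ip}
 \la f,g\ra={}&\sum_{\emptyset\ne I\subset M}\l_I\int_{T(R\cup I\cup\{d+1\})}
      \partial_If\,\partial_Ig\;x^\g x_{d+1}^{|I|-1}\\
   &+\sum_{i\in R}\l_i\int_{T(R\cup\{d+1\})}\partial_if\,\partial_ig\;x_ix^\g
    +B(f,g),\notag
\end{align}
where
$$
 B(f,g)=\l\int_{T(R)}fg\,x^\g\quad\text{if }k\le d,\qquad
 B(f,g)=\sum_{j=0}^d\l_{j,0}f(e_j)g(e_j)\quad\text{if }k=d+1.
$$
\end{defn}

These are the forms $\la f,g\ra_{\g,-\one_k}$ of \cite[Definition 3.6]{AX}, which are
normalized by $\l_M=1$ if $k\ge2$ and by $\l_1=\cdots=\l_d=1$ if $k=1$. For $k=d$ the
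last term is $\l f(e_1)g(e_1)$. For $k=d+1$ we assume from now on that some
$\l_{j,0}$ is positive, and in the next theorem we take
\begin{equation}\label{eq:c}
 c_j=-\frac{\l_{j,0}}{\l_{0,0}+\cdots+\l_{d,0}},\qquad1\le j\le d.
\end{equation}
The following is \cite[Theorem 3.7]{AX}.

\begin{thm}\label{thm:B}
Let $1\le k\le d+1$ and $n\ge0$.
\begin{enumerate}[\rm(i)]
\item If $\l$ and all $\l_i$, $\l_I$ are positive, then \eqref{eq:ip} is an inner
product on the space of polynomials.
\item We have $\la f,g\ra=0$ for all $f\in\CU_n$ and $g\in\Pi_{n-1}^d$. Whenever
\eqref{eq:ip} is an inner product, $\CU_n$ is its space of orthogonal polynomials of
degree $n$.
\item If $k=1$ and $\l_1=\cdots=\l_d=1$, then the two summands of
$$
 \CU_n=x_{d+1}\CV_{n-1}^d(W_{\g,1})\oplus H_n(\ZZ_d,\bg^+)
$$
are orthogonal to each other.
\end{enumerate}
\end{thm}

\section{Lemmas and proofs of the theorems}

\subsection{Lemmas on the operator $D_a$}
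In this subsection $a\in\RR^{d+1}$ is arbitrary.

\begin{lem}\label{lem:hom}
If $u\in\CP_n$, then $L_a\bar u+n(n+|a|+d)\bar u=\overline{D_au}$.
\end{lem}

\begin{proof}
For $i,j\in\ZZ_{d+1}$ put $A_{ij}=\delta_{ij}x_i-x_ix_j$,
$b_i=a_i+1-(|a|+d+1)x_i$ and $\nabla_i=\partial_i-\partial_{d+1}$. Since
$\nabla_{d+1}=0$, \eqref{eq:L} and \eqref{eq:chain} give
$$
 L_a\bar u=\sum_{i,j=1}^{d+1}A_{ij}\,\overline{\nabla_i\nabla_ju}
           +\sum_{i=1}^{d+1}b_i\,\overline{\nabla_iu}.
$$
As $x_1+\cdots+x_{d+1}=1$, every row and column of $(A_{ij})$ sums to zero, and so do
the $b_i$. Hence each $\nabla_i$ may be replaced by $\partial_i$. Euler's identities
$\sum y_i\partial_iu=nu$ and $\sum y_iy_j\partial_i\partial_ju=n(n-1)u$ now give
$L_a\bar u=\overline{D_au}-n(n-1)\bar u-n(|a|+d+1)\bar u$.
\end{proof}

\begin{lem}\label{lem:rules}
The following rules hold for polynomials. The first two also hold for smooth
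functions on $(0,\infty)^{d+1}$.
\begin{enumerate}[\rm(a)]
\item $(\partial_i-\partial_j)D_a=D_{a+\ve_i+\ve_j}(\partial_i-\partial_j)$.
\item $D_{a'}(y_J^au)=y_J^aD_au$, where $a_i'=-a_i$ for $i\in J$ and $a_i'=a_i$ for
$i\notin J$.
\item If $a_i=-1$, then $D_a(u|_{y_i=0})=(D_au)|_{y_i=0}$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\partial_iD_a=D_a\partial_i+\partial_i^2$ and
$D_{a+\ve_i+\ve_j}=D_a+\partial_i+\partial_j$. So both sides of (a) equal
$D_a(\partial_i-\partial_j)+\partial_i^2-\partial_j^2$. For (b), apply
$$
 t(t^\alpha v)''+(1-\alpha)(t^\alpha v)'=t^\alpha\bigl(tv''+(1+\alpha)v'\bigr)
$$
in each variable $y_i$, $i\in J$. In (c), the $i$th term of $D_a$ is
$y_i\partial_i^2$, which contributes to neither side, and the other terms do not
involve $y_i$.
\end{proof}

Let $\CN_n(F,a)=\{u\in\CP_n(F):D_au=0\}$. The last lemma is the classical theory of
the Rodrigues basis (cf.\ \cite{DX}) in this notation. We include its proof for
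completeness.

\begin{lem}\label{lem:classical}
Let $p\in F$. If $a_p$ is not a negative integer, then the $P_\nu$ with $|\nu|=n$
form a basis of $\CN_n(F,a)$. If $a_i>-1$ for all $i\in F$, then
\begin{equation}\label{eq:classical}
 \int_{T(F)}\bar u\,g\,x_F^a=0\qquad
 \text{for all }u\in\CN_n(F,a),\ g\in\Pi_{n-1}^d.
\end{equation}
\end{lem}

\begin{proof}
We may take $a_i=0$ for $i\notin F$. The bracket in \eqref{eq:Rod} is then $y^b$
with $b=a+\sum_i\nu_i(\ve_i+\ve_p)$. Rule (b) gives $D_{-b}y^b=0$. Applying rule (a)
$n$ times gives $D_{-a}(y^aP_\nu)=0$, and then rule (b) gives $D_aP_\nu=0$.

At $y_p=0$ only the term of \eqref{eq:Rod} containing $\partial_p^n$ survives, so
$$
 P_\nu|_{y_p=0}=(-1)^n(a_p+1)\cdots(a_p+n)\,y^\nu.
$$
Hence the $P_\nu$ are independent, and every element of $\CN_n(F,a)$ differs from a
combination of them by a solution $v$ divisible by $y_p$. Suppose $v\ne0$, and let
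$y_p^mw$ be its lowest term in powers of $y_p$, so that $m\ge1$. The coefficient of
$y_p^{m-1}$ in $D_av$ is $m(m+a_p)w\ne0$, a contradiction.

It remains to check \eqref{eq:classical} for $u=P_\nu$. In our coordinates on $T(F)$,
the operator $\partial_i-\partial_p$ becomes the partial derivative in $x_i$. So $n$
integrations by parts move all derivatives in \eqref{eq:Rod} onto $g$, which they
annihilate. The boundary terms of an integration in $x_i$ vanish because they carry
the factor $x_i^{a_i+1}x_p^{a_p+1}$.
\end{proof}

In particular, if all $a_i>-1$, then $H_n(\ZZ_{d+1},a)\subset\CV_n^d(W_a)$, and
equality holds because both spaces have dimension $\binom{n+d-1}{n}$.

\subsection{Proof of Theorem \ref{thm:A}}
By Lemma \ref{lem:hom}, the map $u\mapsto\bar u$ identifies the kernel of
$D_\bg:\CP_n\to\CP_{n-1}$ with $\CE_n$. Sorting monomials by the set $J$ of singular
variables that they contain gives
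$$
 \CP_n=\bigoplus_{J\subset S}y_J\,\CP_{n-|J|}(R\cup J).
$$
For $v\in\CP_{n-|J|}(R\cup J)$, rule (b) gives $D_\bg(y_Jv)=y_JD_{\bg^+}v$, since the
parameters outside $R\cup J$ play no role. This lies in the summand of $\CP_{n-1}$
with the same $J$. The kernel is therefore
$\bigoplus_Jy_J\,\CN_{n-|J|}(R\cup J,\bg^+)$, and Lemma \ref{lem:classical} turns
this into \eqref{eq:decomp}.

If $k=d+1$ and $n=1$, then $L_\bg$ has no first order part and the eigenvalue is $0$.
So $\CE_1=\Pi_1^d$, and the claims about $\CU_1$ are clear. In all other cases we
have $\CE_n\cap\Pi_{n-1}^d=\{0\}$. Indeed, let $0\ne f\in\CE_n$ have degree $m<n$,
and put $s=|\bg|+d$. Lemma \ref{lem:hom} in degree $m$ shows that
$L_\bg f+m(m+s)f\in\Pi_{m-1}^d$. Hence $m(m+s)=n(n+s)$, that is,
$$
 0=n+m+s=(n+m-1)+\sum_{i\in R}(\g_i+1).
$$
This forces $n=1$ and $R=\emptyset$, the excluded case. Finally, the kernel of
$D_\bg:\CP_n\to\CP_{n-1}$ has dimension at least $\dim\Pi_n^d-\dim\Pi_{n-1}^d$, so
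$\Pi_n^d=\Pi_{n-1}^d\oplus\CE_n$. \qed

\begin{rem}
The condition $\g_i>-1$ is implicit in \cite[Theorem 3.5]{AX}, where it is needed to
define $\CV_{n-k}^d(W_{\g,\one_k})$. If that space is read as the span of the
Rodrigues polynomials, the proof of \eqref{eq:decomp} works unchanged whenever no
$\g_i$ is a negative integer. The dimension formula persists too, by Lemma
\ref{lem:classical} with $F=\ZZ_{d+1}$, $a=\bg$ and $p\in R$. Some condition is
necessary: for $d=2$, $k=n=1$ and $\g=(-1,-1)$, the right side of \eqref{eq:decomp}
is spanned by $x_3$ alone.
\end{rem}

\subsection{Proof of (i) in Theorem \ref{thm:B}}
The form is symmetric and nonnegative. Suppose $\la f,f\ra=0$, so that every term of
\eqref{eq:ip} vanishes for $g=f$. Given $0\ne\alpha\in\NN_0^d$, let
$I=\{i\in M:\alpha_i>0\}$. If this set is empty, take instead $I=\{i\}$ with $i\in R$
and $\alpha_i>0$. In either case $\partial_If$ vanishes on $T(R\cup I\cup\{d+1\})$,
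hence on the linear span of $\{e_j:j\in R\cup I\}$. Since $\partial^\alpha f$ is
obtained from $\partial_If$ by differentiating along this span,
$\partial^\alpha f(0)=0$. Thus $f$ is constant, and $B(f,f)=0$ gives $f=0$. \qed

\subsection{Proof of (ii) in Theorem \ref{thm:B}}
Every integral in Definition \ref{defn:ip} has the form
\begin{equation}\label{eq:term}
 \int_{T(F)}\partial_If\,\partial_Ig\;x_F^a,\qquad
 a=\bg+\sum_{i\in I}(\ve_i+\ve_{d+1}),\quad F=\{j:a_j>-1\}.
\end{equation}
The first sum in \eqref{eq:ip} corresponds to $\emptyset\ne I\subset M$, the second
to $I=\{i\}\subset R$, and the integral in $B$ to $I=\emptyset$.

Let $f\in\CU_n$ and $g\in\Pi_{n-1}^d$. By Lemma \ref{lem:hom}, $f=\bar u$ with
$u\in\CP_n$ and $D_\bg u=0$. Put $v=\prod_{i\in I}(\partial_i-\partial_{d+1})u$. Then
$\bar v=\partial_If$ by \eqref{eq:chain}, and $D_av=0$ by rule (a). Let $w$ be
obtained from $v$ by setting $y_j=0$ for all $j\notin F$. For these $j$ we have
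$a_j=-1$, so $w\in\CN_{n-|I|}(F,a)$ by rule (c). Since $\bar w=\partial_If$ on $T(F)$
and $\partial_Ig\in\Pi^d_{n-|I|-1}$, the integral \eqref{eq:term} vanishes by
\eqref{eq:classical}.

Only the vertex sum $B(f,g)$ for $k=d+1$ is left. If $n\ge2$, each nonzero summand of
\eqref{eq:decomp} has $|J|\ge2$, and then $x_J$ vanishes at every vertex. If $n=1$,
then $B(x_j+c_j,1)=\l_{j,0}+c_j\sum_i\l_{i,0}=0$ by \eqref{eq:c}. If $n=0$, then
$g=0$.

Hence $\CU_n$ is orthogonal to $\Pi_{n-1}^d$. As $\Pi_n^d=\Pi_{n-1}^d\oplus\CU_n$, it
is the whole orthogonal complement in $\Pi_n^d$ when the form is an inner product.
\qed

\subsection{Proof of (iii) in Theorem \ref{thm:B}}
Here we integrate by parts as in \cite{AX}. Let $f$ be in the first summand and $g$
in the second. Then $f=0$ on the face $x_{d+1}=0$, so $B(f,g)=0$. By Lemma
\ref{lem:classical}, $g=\bar u$, where $D_{\bg^+}u=0$ and $u$ does not involve
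$y_{d+1}$. Since $x_i^{\g_i+1}f$ vanishes both for $x_i=0$ and for $x_{d+1}=0$,
$$
 \la f,g\ra=-\int_{T^d}f\sum_{i=1}^d\partial_i\bigl(x_ix^\g\partial_ig\bigr)\,dx
           =-\int_{T^d}f\;\overline{D_{\bg^+}u}\;x^\g\,dx=0.
$$
This proves (iii). \qed

\end{document}
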